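# HELICITY REFLECTION AND DIFFERENTIAL SUM RULES IN PHOTON-PHOTON AND ELECTRON-PHOTON COLLISIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Drell-Hearn-Gerasimov integral is known to vanish for every Born reaction $\gamma a\to bc$ of the Standard Model. I show that the cancellation takes place point by point. At fixed light-cone momentum fraction, inverting the transverse momentum exchanges the amplitudes for the two photon helicities. The sum rule therefore holds for each momentum fraction, for each helicity configuration, and on finite energy intervals. The reflection persists for the absorption of any number of photons from a circularly polarized wave, and the sum rule extends to plane-wave pulses of arbitrary shape and intensity. In $\gamma e\to W\nu_e$ the differential asymmetry vanishes at momentum transfer $Q^2=M_W^2$ independently of the beam energy. This leads to separate null tests for the two $C$- and $P$-even anomalous couplings of the $W$.

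## 1. Introduction

Polarized photon beams probe the spin couplings of a gauge theory directly. The Drell-Hearn-Gerasimov (DHG) sum rule [1], combined with the absence of anomalous moments at tree level, implies [2,3]

$$\int_{\nu_{th}}^\infty \frac{d\nu}{\nu}\,\Delta\sigma_{\rm Born}(\gamma a\to bc)=0. \tag{1}$$

Here $\Delta\sigma$ is the difference of the cross sections for the two photon helicities on a polarized target. Thus $\Delta\sigma$ must change sign. For $\gamma e\to W\nu_e$ it does so at $\sqrt s=3.1583\ldots M_W$, and Brodsky, Rizzo and Schmidt proposed this crossing point as a probe of the moments of the $W$ [4]. Equation (1) and this application are the subject of Section 4 of Brodsky's survey of photon collisions [5], and they are the results strengthened here.

The sum rule has been extended to virtual-photon targets [6], gravitons [7] and the reversed reactions [8]. It has been studied at order $\alpha^3$ and with anomalous moments [9], and further sum rules are known for light-by-light scattering and spin-one targets [10]. These relations involve cross sections integrated over angle and up to infinite energy. Zeros of the differential asymmetry have been inferred from the mean value theorem and plotted for particular reactions [4,8]. They are known explicitly in special cases, such as heavy-quark photoproduction [11] and linear and nonlinear Compton scattering [12].

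In this paper I derive three stronger results:

(a) A reflection identity between helicity amplitudes. It makes Eq. (1) differential and locates the asymmetry zero of every Born reaction $\gamma a\to bc$ in closed form.

(b) A sum rule valid to all orders in the field of an arbitrary plane-wave pulse.

(c) Two null tests in $\gamma e\to W\nu_e$ that separate the anomalous couplings and need no energy scan.

To my knowledge, the general reflection identity and the differential and all-intensity sum rules are new. The derivation uses no dispersion relation. All statements are at tree level, meaning first order in the vertex $a\to bc$ and exact in the external wave.

## 2. Light-Cone Amplitudes in a Plane Wave

Consider a renormalizable gauge theory of particles with spin at most one, taking massive vectors in unitary gauge. Write $v\cdot w=v^+w^-+v^-w^+-\mathbf v\cdot\mathbf w$, and let $n$ be the null vector with $n\cdot v=v^+$. Choose $p_a^+=1$ and $\mathbf p_a=0$. The photon has momentum $q=\nu n$, so $\nu=p_a\cdot q$ is its laboratory energy up to a constant factor.

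Let $b$ carry $p_b^+=z$ and transverse momentum $k=k_x+ik_y=|k|e^{i\varphi}$, and put $\bar z=1-z$. Then $p_b+p_c-p_a=\omega(k)\,n$, where

$$\omega(k)=\frac{|k|^2+\mu^2}{2z\bar z},\qquad \mu^2=\bar z\,m_b^2+z\,m_c^2-z\bar z\,m_a^2 . \tag{2}$$

I assume $0<z<1$ and $\mu^2>0$, so that $a$ cannot decay spontaneously at this $z$. Spins are labeled by light-cone helicities $h_i$ [13], and $\ell=h_a-h_b-h_c$.

The photons are described by a transverse potential $A(\tau)=A_x+iA_y$, where $\tau=n\cdot X$. With $e_i$ the charges, define

$$C=e_b-ze_a,\qquad K(\tau)=k-CA(\tau),\qquad \Phi(\tau)=\int^\tau\omega(K)\,d\tau' .$$

Write the $S$-matrix element as $i(2\pi)^3\delta^3_{+,\perp}\,T$. The result of this section is

$$T=\int d\tau\,e^{i\Phi}\,\Gamma(K),\qquad 
\Gamma(K)=G\times\begin{cases}K,&\ell=1,\\ \mu,&\ell=0,\\ K^*,&\ell=-1,\end{cases} \tag{3}$$

with $T=0$ for $|\ell|\ge2$. The coefficient $G$ depends on $z$, the masses, the couplings and the helicities. It does not depend on $k$ or on the wave.

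To derive Eq. (3), take all particles outgoing. Their plus momenta are $z_i=(-1,z,\bar z)$ and their charges are $(-e_a,e_b,e_c)$. The on-shell kinetic momenta $\pi_i$ have transverse parts $\mathbf p_i-e_i\mathbf A$. They satisfy $\sum_i\pi_i=\omega n$, with $\omega=\omega(K)$, and

$$z_2e_1-z_1e_2=C,\qquad z_2\boldsymbol\pi_1-z_1\boldsymbol\pi_2=\mathbf K,\qquad 
2\pi_1\cdot\pi_2=m_3^2-m_1^2-m_2^2-2z_3\omega, \tag{4}$$

together with the cyclic permutations of these relations.

For canonical couplings, the exact wavefunction in a plane wave is a phase times the free light-cone spinor or polarization vector evaluated at $\pi_i(\tau)$ [14]. For a vector this follows from

$$(D^2+m_i^2)W_\alpha+2ie_iF_{\alpha\beta}W^\beta=0,\qquad D\cdot W=0.$$

These equations reduce to $\pi_i\cdot\varepsilon_i=0$ and

$$z_i\dot\varepsilon_i=e_i\big[\,n\,(\dot A\cdot\varepsilon_i)-\dot A\,\varepsilon_i^+\big], \tag{5}$$

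which is also the Lorentz force equation for $\pi_i$. The transverse (T) solutions have $\varepsilon^+=0$, constant $\boldsymbol\varepsilon$, and $\varepsilon^-=\boldsymbol\varepsilon\cdot\boldsymbol\pi_i/z_i$. The longitudinal (L) solution is $\varepsilon=\pi_i/m_i-m_in/z_i$.

The three phases combine into $e^{i\Phi}$, so

$$T=\int d\tau\,e^{i\Phi}\,(V+R).$$

Here $V$ is the free cubic vertex evaluated at the $\pi_i$, and $R$ collects derivatives acting on polarization vectors. By invariance under the Lorentz transformations that fix $n$, $V$ depends on transverse momenta only through $K$. I claim that

$$V=\Gamma+\omega U,\qquad R=-i\dot U, \tag{6}$$

where $\Gamma$ and $U$ are polynomials of degree at most one in $\mathbf K$. There are three classes of vertex, and $R=0$ in the first two.

i) *Bosonic vertices with at most two vectors.* Here $V$ is proportional to $1$, $\varepsilon_3\cdot(\pi_1-\pi_2)$ or $\varepsilon_1\cdot\varepsilon_2$. The product of two T vectors is constant, and the product of a T vector with a momentum is linear in $\mathbf K$. By Eq. (4), a product of two momenta is linear in $\omega$ with constant coefficients. Thus Eq. (6) holds with constant $U$.

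ii) *Fermionic vertices.* In light-cone spinors, and in $\gamma\cdot\varepsilon$ for a T vector, each transverse momentum is accompanied by a factor $\gamma\cdot n$. This matrix squares to zero and anticommutes with $\gamma_\perp$ and $\gamma_5$. Yukawa and T vertices therefore have degree at most one. For an L vector, substitute $\pi_3=\omega n-\pi_1-\pi_2$ and use the Dirac equation. This leaves Yukawa bilinears and the constant bilinears of $\gamma\cdot n$ and $\gamma\cdot n\,\gamma_5$, with only the latter multiplied by $\omega$. Again $U$ is constant.

iii) *The Yang-Mills vertex.* Up to its coupling, and using Eqs. (4) and (5),

$$V=\sum_{\rm cyc}(\varepsilon_1\cdot\varepsilon_2)\,\varepsilon_3\cdot(\pi_1-\pi_2),\qquad 
R=-iC\sum_{\rm cyc}\frac{\varepsilon_1^+\varepsilon_2^+}{z_1z_2}\,\dot A\cdot\varepsilon_3 .$$

For TTT, $V$ is linear in $\mathbf K$ and $R=0$.

For LTT, again $R=0$. The two terms $\pm2(\pi_1\cdot\varepsilon_2)(\pi_1\cdot\varepsilon_3)/m_1$ cancel, and the remaining term is linear in $\omega$ with constant coefficients.

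For LLT, $\varepsilon_3\cdot\pi_1=-\varepsilon_3\cdot\pi_2=\boldsymbol\varepsilon_3\cdot\mathbf K/z_3$. Hence

$$V=\frac{\boldsymbol\varepsilon_3\cdot\mathbf K}{z_3}\left[2\,\varepsilon_1\cdot\varepsilon_2-\frac{\varepsilon_1\cdot(\pi_2-\pi_3)}{m_2}+\frac{\varepsilon_2\cdot(\pi_3-\pi_1)}{m_1}\right].$$

The bracket is linear in $\omega$, with slope

$$\frac{-2z_3+(z_3-z_2)+(z_3-z_1)}{m_1m_2}=\frac{z_3}{m_1m_2}.$$

Thus $U=\boldsymbol\varepsilon_3\cdot\mathbf K/m_1m_2$, and $R=iC\,\boldsymbol\varepsilon_3\cdot\dot{\mathbf A}/m_1m_2=-i\dot U$.

For LLL, $V$ is a polynomial in $\omega$ whose $\omega^2$ coefficient is proportional to $\sum_{\rm cyc}z_3(z_2-z_1)=0$. So $U$ is constant, and $R\propto\dot A\cdot\sum_i\pi_i=0$.

This establishes Eq. (6). The term $(\omega U-i\dot U)e^{i\Phi}=-i\,d(Ue^{i\Phi})/d\tau$ is a total derivative. Since $\omega>0$, it drops out under adiabatic switching. Rotational covariance requires $\Gamma(e^{i\theta}K)=e^{i\ell\theta}\Gamma(K)$, and a polynomial of degree at most one with this property has the form (3).

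The transition probability is

$$dP=|T|^2\,\frac{dz\,d^2k}{64\pi^3z\bar z}. \tag{7}$$

The same derivation applies to gluon absorption. One takes the wave along a fixed color generator and uses its eigenvalues as the charges.

Two features of Eq. (3) are familiar at first order in $A$. The factor $C$ produces the radiation amplitude zeros [15], and the amplitude is a transverse gradient of a light-cone wavefunction, as in small-$x$ dijet production [16]. What matters below is that only three wavefunctions occur, even for longitudinal vector bosons.

## 3. Helicity Reflection and the Differential Sum Rule

Take a circularly polarized wave $A=A_0e^{i\eta\nu\tau}$, where $\eta=\pm1$ is the photon spin along the direction of $a$. Put $\xi=CA_0$ and $\mu_*^2=\mu^2+\xi^2$. As in the usual harmonic expansion [12,17], absorption of $N$ photons requires $|k|^2+\mu_*^2=2z\bar zN\nu$. Define the threshold at fixed $z$ and a scaling variable by

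$$\nu_N=\frac{\mu_*^2}{2Nz\bar z},\qquad x=\frac{\nu_N}{\nu}=\frac{\mu_*^2}{|k|^2+\mu_*^2}. \tag{8}$$

With $\theta=\nu\tau-\eta\varphi$ we have

$$K=e^{i\varphi}\big(|k|-\xi e^{i\eta\theta}\big),\qquad \Phi=N\theta+N\eta\varphi-y\sin\theta,\qquad y=\frac{2N\xi|k|}{|k|^2+\mu_*^2}.$$

Averaging the integrand of Eq. (3) over a period gives the amplitude

$$\mathcal M_\eta(k)=G\,e^{i(N\eta+\ell)\varphi}H_{\eta\ell},\qquad H_0=\mu J_N(y),\qquad H_{\pm1}=|k|J_N(y)-\xi J_{N\pm1}(y). \tag{9}$$

By Eq. (7), the rate per unit $\tau$ is $dW_\eta/dz=|\mathcal M_\eta|^2/16\pi$.

Now invert the transverse momentum, $k'=-\mu_*^2/k^*$. This sends $x\to1-x$ and $\varphi\to\varphi+\pi$, and leaves $y$ unchanged. The Bessel recurrence gives

$$\xi\,(J_{N+1}+J_{N-1})=\frac{2N\xi}{y}J_N=(|k|+|k'|)\,J_N .$$

Hence $H_{\pm1}(k')=-H_{\mp1}(k)$, while $H_0(k')=H_0(k)$. The relative sign is compensated by the factor $e^{i\ell\pi}$, and we obtain

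$$\boxed{\ \mathcal M_+\big(z,-\mu_*^2/k^*\big)=(-1)^Ne^{2iN\varphi}\,\mathcal M_-(z,k)\ } \tag{10}$$

for every $N$, every intensity and all helicities of $a$, $b$ and $c$. The phase does not depend on these helicities, so the identity extends to the full spin density matrix. For the rates it reads

$$\frac{dW_+}{dz}(\nu')=\frac{dW_-}{dz}(\nu)\qquad\text{whenever}\qquad\frac1\nu+\frac1{\nu'}=\frac1{\nu_N}. \tag{11}$$

The Born amplitude is the term of Eq. (9) linear in $\xi$, with $N=1$ and $A_0=\sqrt2$:

$$\mathcal M_\eta=\sqrt2\,CG\,e^{i(\eta+\ell)\varphi}\times\begin{cases}1-x,&\eta\ell=1,\\ \sqrt{x(1-x)},&\ell=0,\\ -x,&\eta\ell=-1.\end{cases} \tag{12}$$

Here $x=\nu_0/\nu$ with $\nu_0(z)=\mu^2/2z\bar z$. In terms of invariants, $2\nu=s-m_a^2$ and $z=(m_b^2-t)/(s-m_a^2)$, where $t=(q-p_b)^2$. Since $d\sigma_\eta/dz=|\mathcal M_\eta|^2/32\pi\nu$, each helicity channel obeys

$$\frac{d(\sigma_+-\sigma_-)}{dz}=\frac{\ell\,C^2|G|^2}{16\pi}\;\frac{\nu-2\nu_0(z)}{\nu^2}. \tag{13}$$

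This formula has three consequences.

i) *The sum rule is differential.* The measure $(d\nu/\nu)\,d\Delta\sigma/dz$ is proportional to $(1-2x)\,dx$. Therefore

$$\int_{\nu_0(z)}^\infty\frac{d\nu}{\nu}\;w(x)\,\frac{d\Delta\sigma_{\rm Born}}{dz}=0 \tag{14}$$

at every $z$, in every helicity channel, and for every bounded weight with $w(x)=w(1-x)$. Setting $w=1$ and integrating over $z$ recovers Eq. (1) whenever the double integral converges absolutely.

ii) *Finite energies suffice.* One may restrict Eq. (14) to any window $x_0<x<1-x_0$, for example $\frac32\nu_0<\nu<3\nu_0$. The need for asymptotic energies, which prevents a direct test of Eq. (1) [4], is removed.

iii) *The zero is universal.* At fixed $z$, the asymmetry either vanishes identically or changes sign exactly once, at twice the threshold value of $\nu$. Equivalently, the zero lies at

$$p_T^2=(1-z)\,m_b^2+z\,m_c^2-z(1-z)\,m_a^2 . \tag{15}$$

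Some examples follow. The first row and the heavy-quark case of the second reproduce known zeros [11,12].

| Reaction | Zero of the differential asymmetry |
|---|---|
| $\gamma e\to\gamma e$ | $90^\circ$ in the electron rest frame |
| $\gamma\gamma\to f\bar f,\ W^+W^-$; $\ \gamma g,\,gg\to q\bar q$ | $p_T=m$, the produced mass |
| $\gamma e\to W\nu_e,\ Ze$, with $m_e\to0$ | $t=-M_{W,Z}^2$ |
| $\gamma b,\ gb\to tW$, with $m_b\to0$ | $p_T^2=\bar z\,m_t^2+zM_W^2$ |
| $\gamma\gamma^*_T\to f\bar f$, with $m_a^2=-Q^2$ | $p_T^2=m^2+z\bar zQ^2$ |

## 4. A Sum Rule for Pulses of Arbitrary Shape and Intensity

A short, intense pulse has no sharp harmonics, and Eq. (10) does not apply to it. The sum rule nevertheless survives.

Let $B(u)$ be any continuously differentiable complex function of compact support. Let $P_+$ be the probability for $a\to bc$ in the pulse $A=B(\nu\tau)$, and $P_-$ the probability in its mirror image $A=B^*(\nu\tau)$. Varying $\nu$ is equivalent to varying the energy of $a$ with the pulse held fixed. Then

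$$\boxed{\ \int_0^\infty\frac{d\nu}{\nu}\left(\frac{dP_+}{dz}-\frac{dP_-}{dz}\right)=0\ } \tag{16}$$

for every $z$ and every helicity configuration. The integral is understood as the limit of integrals over $\nu_{\min}<\nu<\nu_{\max}$.

To prove this, define

$$(\psi_1,\psi_0,\psi_{-1})=\frac{(K,\ \mu,\ K^*)}{|K|^2+\mu^2},\qquad K=k-CB(u).$$

Integrating Eq. (3) by parts gives $T=2iz\bar z\,G\,I_\ell$, where

$$I_\ell=\int du\;e^{i\phi(u)/\nu}\,\frac{d\psi_\ell}{du},\qquad \phi'(u)=\omega(K)>0 .$$

After the change of variable $k\to k^*$, mirroring the pulse is equivalent to $\ell\to-\ell$. The case $\ell=0$ is then immediate. For $\ell=\pm1$, write $\psi=\psi_1$ and use $\psi_{-1}=\psi^*$ to find

$$|I_1|^2-|I_{-1}|^2=-2\int du\,dv\;\sin\frac{\phi(u)-\phi(v)}{\nu}\;{\rm Im}\big[\psi'(u)\,\psi'^*(v)\big]. \tag{17}$$

Now $|\psi'|\le|CB'|/(|K|^2+\mu^2)$, so the last factor is absolutely integrable in $u$, $v$ and $k$. Moreover, $\int_{\nu_{\min}}^{\nu_{\max}}(d\nu/\nu)\sin(c/\nu)$ is uniformly bounded and tends to $\frac\pi2\,{\rm sgn}\,c$. Since $\phi$ is strictly increasing, this sign is ${\rm sgn}(u-v)$ whatever the field strength. Dominated convergence gives

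$$\int_0^\infty\frac{d\nu}{\nu}\int d^2k\,\big(|I_1|^2-|I_{-1}|^2\big)=-2\pi\int d^2k\;{\rm Im}\oint\psi^*d\psi . \tag{18}$$

In doing the $v$ integral I used the fact that $\psi$ takes the same value before and after the pulse.

Apply Stokes' theorem to the surface $k-\rho\,CB(u)$ with $0\le\rho\le1$:

$${\rm Im}\oint\psi^*d\psi=2C^2\int_0^1\rho\,d\rho\int du\;{\rm Im}(B^*B')\;\mathcal J(k-\rho CB).$$

The Jacobian is

$$\mathcal J(K)=\Big|\frac{\partial\psi}{\partial K}\Big|^2-\Big|\frac{\partial\psi}{\partial K^*}\Big|^2=\frac{\mu^2-|K|^2}{(|K|^2+\mu^2)^3}.$$

It is absolutely integrable, so we may integrate over $k$ first and shift the variable. With $D=|K|^2+\mu^2$,

$$\int d^2K\,\mathcal J=\pi\int_{\mu^2}^\infty dD\,\frac{2\mu^2-D}{D^3}=0 ,$$

which proves Eq. (16).

The last step is the momentum-space statement that the two transverse components of the dipole operator commute. Such a commutator underlies the current-algebra derivation of the DHG sum rule [18]. Equation (18) shows that the same integral controls the response to all orders in the field. In particular, Eq. (16) is an exact constraint on the tree-level probabilities for nonlinear Compton scattering and nonlinear Breit-Wheeler pair production in any such pulse.

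## 5. Null Tests of the Anomalous Couplings of the $W$

Helicity amplitudes for $\gamma e\to W\nu_e$ have been computed before [19]. I rederive them in the variables $(x,z)$, where their relation to Eq. (10) becomes visible.

Take a massless left-handed electron, $b=W$, $M=M_W$ and $Q^2=-t$. Then

$$\mu^2=\bar zM^2,\qquad C=\bar z\,e_W,\qquad x=\frac{M^2}{M^2+Q^2},\qquad xz=\frac{M^2}{s}.$$

The vertex is $V=\varepsilon\cdot j$, where $\varepsilon$ is the outgoing $W$ polarization and $j$ is the conserved lepton current. In the frame $\mathbf p_W=0$, the light-cone spinor matrix elements [13] give

$$j^+=g_W\sqrt{2\bar z},\qquad j_x+ij_y=-\frac{j^+k}{z\bar z},\qquad j_x-ij_y=-\frac{j^+k^*}{z}, \tag{19}$$

where $g_W$ is the $SU(2)$ coupling. For $W$ helicity $h=-1,0,1$ we have $\ell=-h$, and $zG/j^+$ equals $1/(\sqrt2\,\bar z)$, $-1/\sqrt{\bar z}$ and $1/\sqrt2$, respectively. Equation (12) now gives the Standard Model amplitudes.

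The $C$- and $P$-conserving anomalous interaction is proportional to [20]

$$\Delta\kappa\,W^\dagger_\alpha W_\beta F^{\alpha\beta}+\frac{\lambda}{M^2}\,W^\dagger_{\alpha\beta}W^\beta{}_\gamma F^{\gamma\alpha}.$$

The anomalous magnetic moment is measured by $\delta\equiv g-2=\Delta\kappa+\lambda$. Let $\hat e$ be the photon polarization, with transverse part $(1,i\eta)/\sqrt2$, and define

$$\mathcal F(u,v)=(n\cdot u)(\hat e\cdot v)-(\hat e\cdot u)(n\cdot v).$$

By Eq. (5), the canonical spin coupling $2ie_WF$ contributes $(e_W/z)\,\mathcal F(j,\varepsilon)$ to the amplitude. The $\Delta\kappa$ term adds $\Delta\kappa/2$ times this, since the longitudinal part of the $W$ propagator vanishes against $j$.

Put $p=p_W$ and $p'=p-q$. For the $\lambda$ term, $\Delta\kappa\,\mathcal F(j,\varepsilon)$ is replaced by $\lambda/M^2$ times

$$(p\cdot p')\mathcal F(j,\varepsilon)+(\varepsilon\cdot j)\mathcal F(p',p)-(p\cdot j)\mathcal F(p',\varepsilon)-(\varepsilon\cdot p')\mathcal F(j,p).$$

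Use $p'\cdot j=p\cdot\varepsilon=0$, $\mathcal F(n,\cdot)=0$ and the Bianchi identity

$$p^+\mathcal F(j,\varepsilon)+j^+\mathcal F(\varepsilon,p)+\varepsilon^+\mathcal F(p,j)=0.$$

The full anomalous amplitude becomes

$$\mathcal M_{\rm an}=\frac{e_W}{2z}\left[\delta\,\mathcal F(j,\varepsilon)+\frac{2\lambda\nu}{M^2}\,j^+\mathcal F(\varepsilon,p)\right]. \tag{20}$$

For $h=\eta$, $\mathcal F(j,\varepsilon)=-j^+$ and $\mathcal F(\varepsilon,p)=z$. Both vanish for $h=-\eta$. For $h=0$, $\mathcal F(j,\varepsilon)=z(j_x+i\eta j_y)/\sqrt2M$ and $\mathcal F(\varepsilon,p)=0$.

Adding Eqs. (12) and (20) gives the amplitudes below, in units of $(e_Wj^+/z)\,e^{i(\eta-h)\varphi}$. Here $\chi=(\delta-\lambda/x)/2$.

| $h$ | Parallel spins ($\eta=-1$) | Antiparallel spins ($\eta=+1$) |
|---|---|---|
| $-1$ | $-(x+\chi)$ | $1-x$ |
| $0$ | $-\sqrt{2\bar zx(1-x)}\,\big(1+\frac{\delta}{4x}\big)$ | $-\sqrt{2\bar zx(1-x)}\,\big(1+\frac{\delta}{4x\bar z}\big)$ |
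| $+1$ | $\bar z(1-x)$ | $-(\bar zx+\chi)$ |

Let $S_P$ and $S_A$ be the sums of squares of the two columns. At fixed $s$,

$$\frac{d\sigma_{P,A}}{dx}=2\tilde\sigma\,\bar z\,S_{P,A},\qquad \tilde\sigma=\frac{\pi\alpha^2}{M^2\sin^2\theta_W}.$$

The transverse and longitudinal parts of $S_P-S_A$ are

$$\Delta S_T=z\big[(2-z)(2x-1)+\delta x-\lambda\big],\qquad 
\Delta S_L=-\delta\,z(1-x)\Big[1+\frac{\delta(2-z)}{8x\bar z}\Big]. \tag{21}$$

Their sum, exact in both couplings, is

$$S_P-S_A=z\left[(2-z+\delta)\,\frac{M^2-Q^2}{M^2+Q^2}-\lambda-\frac{\delta^2}{8}\,\frac{2-z}{1-z}\,\frac{Q^2}{M^2}\right]. \tag{22}$$

As a check, put $r=M^2/s$ and $L=\ln(1/r)$, and integrate over $r<x<1$ with $z=r/x$:

$$\begin{aligned}\frac{\sigma_P-\sigma_A}{\tilde\sigma}={}&r\big[(1-r)(13+3r)-4(1+3r)L\big]+2\delta r\big[3(1-r)-(1+2r)L\big]\\&+2\lambda r\,[1-r-L]-\frac{\delta^2}{8}\big[3-2r-r^2-4rL\big].\end{aligned} \tag{23}$$

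This agrees term by term with Eqs. (3) and (4) of Ref. [4], in whose normalization $\sigma_P-\sigma_A=4\sigma_{\rm pol}$. The first bracket vanishes at $\sqrt s\simeq3.1583\,M$. The position of that crossing point constrains only one combination of $\delta$ and $\lambda$. Equations (21) and (22) give more.

(1) *The differential zero measures $\lambda$ alone at first order.* In the Standard Model it lies at $Q^2=M^2$ for every $s>2M^2$. Expanding Eq. (22) about this point gives

$$Q_0^2=M^2\left[1-\lambda\,\frac{s}{s-M^2}\right]+O(\lambda^2,\lambda\delta,\delta^2). \tag{24}$$

(2) *The longitudinal asymmetry measures $g-2$ alone.* The longitudinal amplitudes do not involve $\lambda$ at fixed $\delta$, and

$$\frac{d\sigma_P^L-d\sigma_A^L}{d\sigma_P^L+d\sigma_A^L}=-\frac{z}{4x(1-z)}\,\delta+O(\delta^2). \tag{25}$$

In the Standard Model this asymmetry vanishes throughout phase space.

(3) *The zero characterizes the canonical couplings.* At $Q^2=M^2$, Eq. (22) vanishes only if $\lambda+\delta^2(2-z)/[8(1-z)]=0$, where $z=2M^2/s$. The coefficient of $\delta^2$ is strictly monotonic in $z$. Hence the asymmetry vanishes at $Q^2=M^2$ for two different energies if and only if $\Delta\kappa=\lambda=0$.

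These observables suit a back-scattered laser beam, whose energy spectrum is broad. The Standard Model zeros in (1) and (2) hold at each photon energy, so they survive folding with any spectrum common to the two helicities. For hadronic $W$ decays, the variables

$$z=\frac{(E+p_z)_W}{2E_e},\qquad Q^2=\frac{p_T^2}{1-z}$$

require only the $W$ momentum and the electron beam energy.

The helicity $h$ is the spin along the photon axis in the $W$ rest frame. If $\vartheta$ is the decay angle from this axis, then $\langle\cos^2\vartheta\rangle$ is $1/5$ for $h=0$ and $2/5$ for $h=\pm1$. The weight $2-5\cos^2\vartheta$ therefore projects out Eq. (25) without distinguishing the quark jet from the antiquark jet.

Radiative corrections, the $W$ width and detector acceptance will displace these zeros. They must be included before numerical limits on $\Delta\kappa$ and $\lambda$ can be quoted, and I have not estimated them.
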